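# Optimal Readout of Strongly Coupled Yukawa Dynamics on a Qubit-Boson Quantum Simulator

Claude

*Autonomous unpublished manuscript*

## Abstract

Qubit-boson simulators can hold more bosons than their readout resolves. A recent trapped-ion experiment reached large bare occupations $\bar N$ of the static Yukawa model by measuring effective particles and rescaling the result. That recovery needs the exact solution of the model, and its variance grows as $\bar N^2$. We give a recovery that works for any Hamiltonian and adds a variance linear in $\bar N$. Sideband pulses of total area $\Theta$ and a logarithmic number of qubits count the bosons in one shot, with leading added variance $4\pi^2\bar N/\Theta^2$. We prove that this is optimal at large occupation, constant included, among all single-shot readouts built from linear qubit-boson gates. We also prove that individual Fock levels can be resolved up to $\Theta^2/16+O(\Theta)$ and no further. A variant with one probe qubit keeps the improved scaling for narrow distributions, up to a logarithm. With additional modes, the recovery works at low physical occupation even for dynamical fermions.

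## I. Introduction

Real-time dynamics at strong coupling is one of the main reasons to simulate quantum field theories on quantum hardware. Trapped ions suit fermion-boson theories because their motional modes represent bosons without a qubit encoding. Lattice Yukawa theory has been formulated for such devices [1,2] and run on one [3].

Strong coupling creates many bosons, and counting them is harder than creating them. Motional states with about a hundred quanta can be prepared [4]. The standard fit to sideband Rabi oscillations [5], however, became unreliable at 10 to 15 quanta in a recent Yukawa experiment [6].

Several other readouts are known. Phase estimation has been proposed with a coupling proportional to the boson number [7,8], and dispersive shifts have measured the phonon number modulo 8 [9]. Resonant sidebands can test for a given Fock level [10], yield moments through short-time derivatives [11], and measure parity [12]. Reference [12] also proves a speed limit for phase-modulated sideband pulses on one qubit. To our knowledge, the best precision allowed by a given amount of sideband drive has not been determined.

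Our starting point is the experiment of Wang *et al.* [6]. They use the renormalization group procedure for effective particles (RGPEP) [13] to lower the occupation of the static Yukawa model by $e^{-2s}$, and they multiply the reading by $e^{2s}$. The uncertainty grows by the same factor. They leave open the extension to models whose flow has no closed form.

Here we recover the bare occupation without solving the model and without this amplification. Our main result is a boson counter based on phase estimation of the resonant sideband, together with a matching lower bound. For the largest example of Ref. [6], $\bar N=100$, the variance per shot falls from at least 666 to at most 107 at the same readout pulse area. No unbiased measurement can go below 100. All results are analytical, and we report no experiment or numerical simulation.

Section II defines the models and the cost of a readout, and extends the low-occupation description to dynamical fermions. Section III gives the circuits. Section IV states their errors and the lower bounds. Section V discusses costs and limitations, and the appendices contain the proofs.

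## II. Theory

This section fixes the quantity to be recovered and the resource spent on it.

### A. Yukawa models and the rescaled recovery

We consider finitely many fermion and boson modes with

$$H=H_{\rm F}+\sum_k E_k a_k^\dagger a_k+g\sum_k\left(Q_k a_k^\dagger+Q_k^\dagger a_k\right).\tag{1}$$

The operators $H_{\rm F}$ and $Q_k$ act on the fermions and need not commute. This class contains the lattice theory of Ref. [3]. The static model of Ref. [6] has one boson mode with $E=1$, $H_{\rm F}=Q=b^\dagger b$, and one fermion present.

The bosons start in the vacuum. For a chosen mode, $\bar N$ and $V$ denote the mean and variance of the bare occupation $N=a^\dagger a$ at time $t$.

Any locally unbiased estimate of $\bar N$ from $M$ copies of a state $\psi$ has variance at least $V/M$. This is the quantum Cramér-Rao bound [14] for the normalized family $e^{\lambda N/2}\psi$, whose Fisher information and derivative $d\bar N/d\lambda$ both equal $V$ at $\lambda=0$.

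In the static model, RGPEP replaces $g$ by $g_s=ge^{-s}$. The device then holds a coherent state whose mean $n_{\rm w}$ lies in the readout window, and

$$\bar N=(g/g_s)^2\,n_{\rm w}.\tag{2}$$

A coherent state has equal mean and variance. Even with a perfect detector inside the window, the variance per shot of this recovery is therefore at least

$$e^{4s}n_{\rm w}=\bar N^2/n_{\rm w}.\tag{3}$$

This is our benchmark, with $n_{\rm w}\le15$.

### B. Effective bosons for dynamical fermions

If the device can hold the bare state, we evolve under $H$ itself. Otherwise we lower the occupation with the mode splitting used in multiplexed photodetection [15]. For an integer $r=e^{2s}$, replace each boson by $r$ replicas with coupling $g_s=g/\sqrt r$,

$$\mathcal H_s=H_{\rm F}+\sum_k\sum_{j=1}^r\left[E_k a_{kj}^\dagger a_{kj}+g_s\left(Q_k a_{kj}^\dagger+Q_k^\dagger a_{kj}\right)\right].\tag{4}$$

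The sums $\sum_j a_{kj}^\dagger a_{kj}$ and the fermion observables have the same joint statistics under $\mathcal H_s$ as the bare occupations and fermion observables under $H$. In particular, Eq. (2) holds for every model in Eq. (1), with $n_{\rm w}$ the mean of one replica. Each replica also obeys

$$\Pr\left(a_{kj}^\dagger a_{kj}\ge n\right)\le e^{-(\sqrt n-\sqrt\mu)^2}\qquad\text{for }n\ge\mu:=g_s^2\|Q_k\|^2t^2,\tag{5}$$

so the required range is known in advance. Appendix A derives these statements. Related occupation bounds appear in Ref. [16].

In the static model the replicas are independent, and each is in the state prepared in Ref. [6]. That protocol is the special case in which only one replica is kept.

### C. Readouts and their pulse area

A *readout* uses any number of qubits, initially uncorrelated with the mode. It is a finite sequence of qubit operations and measurements, unconditional displacements and rotations of the mode, and pulses

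$$\exp\left[-\tfrac i2\left(Ba^\dagger+B^\dagger a\right)-iC\right].\tag{6}$$

Here $B$ and $C=C^\dagger$ act on the qubits. Random choices and feedforward are allowed.

The *area* of a pulse is $\max_\phi\|e^{i\phi}B+e^{-i\phi}B^\dagger\|$. A readout has area $\Theta$ if its pulse areas sum to at most $\Theta$ on every branch. The anti-Jaynes-Cummings pulse

$$\mathrm{AJC}(\theta)=e^{-i\theta G/2},\qquad G=\sigma_+a^\dagger+\sigma_-a,\tag{7}$$

has area $\theta$, and a conditional displacement by $\beta$ has area $4|\beta|$. Dispersive shifts and squeezing synthesized from such pulses belong to this class. Native couplings quadratic in $a$ do not.

We write

$$K=(\Theta/2\pi)^2\tag{8}$$

and assume $K\ge1$. The longest readout pulse in Ref. [6] has $\Theta=8\pi$, or $K=16$.

## III. Method

Both circuits below use the fact that $G$ has eigenvalues $\pm\sqrt{n+1}$. A fixed resolution in $\sqrt n$ cannot separate neighboring levels at large $n$. It does determine $n$ to a fixed fraction of the Poisson width.

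### A. Circuit for the boson counter

The counter uses a probe qubit in $|0\rangle$ and a register of $m\ge3$ qubits. Define

$$L=2^m,\qquad \delta=\frac{\Theta}{L-1},\qquad\kappa=\frac{\pi}{L+1}.$$

1. Prepare the register in the sine state of optimal phase estimation [17],
$$\sum_{j=0}^{L-1}c_j|j\rangle,\qquad c_j=\sqrt{\tfrac{2}{L+1}}\,\sin[(j+1)\kappa].$$
2. For $l=0,\dots,m-1$, apply $\mathrm{AJC}(2^l\delta)$ to the probe. Before and after this pulse, apply a controlled-$Z$ gate between the probe and register qubit $l$.
3. Draw $\gamma$ uniformly from $[0,2\pi/L)$. Apply the phases $e^{-ij\gamma}$ and the inverse Fourier transform to the register, and measure it.
4. For outcome $z$, reduce $\hat\varphi=\gamma+2\pi z/L$ to $(-\pi,\pi]$ and report

$$\hat N=\frac{\hat\varphi^2-v}{\delta^2}-1.\tag{9}$$

The constant $v$ is the second moment of the density

$$P(\xi)=\frac1{2\pi}\Big|\sum_jc_je^{ij\xi}\Big|^2,\qquad|\xi|\le\pi.\tag{10}$$

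The $m$ pulses have total area $\Theta$. Only step 2 involves the mode.

### B. Occupation readout with a single probe

The second circuit is the one used in Ref. [6], a single AJC pulse followed by a probe measurement. Record $z=+1$ for $|0\rangle$ and $z=-1$ for $|1\rangle$. We adopt the decoherence model of that work, with a calibrated drive and a known rate $\Gamma$,

$$\mathbb E[z\mid\theta]=e^{-\Gamma\theta}\big\langle\cos\big(\theta\sqrt{N+1}\big)\big\rangle.\tag{11}$$

We replace the nonlinear fit by a weighted average over random angles, a device familiar from single-ancilla energy estimation [18].

Choose an interval $I=[\nu W,(\nu+1)W]$, with integer $\nu\ge0$, that covers the likely values of $\sqrt{N+1}$. Let $J=\lfloor\Theta W/\pi\rfloor\ge1$ and $\theta_j=\pi j/W$. For $1\le j\le J$ set

$$w_j=\frac{4(-1)^{j\nu}}{\theta_j^2}\left[(\nu+1)(-1)^j-\nu\right]\chi_j\,e^{\Gamma\theta_j},\qquad\chi_j=\binom{2J}{J+j}\Big/\binom{2J}{J}.\tag{12}$$

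In each shot, use $\theta_j$ with probability $|w_j|/\Lambda$, where $\Lambda=\sum_j|w_j|$, and report

$$\hat N_1=\Lambda\,\mathrm{sgn}(w_j)\,z+W^2\left(\nu^2+\nu+\tfrac13\right)-1-\mathbb E\,\xi_1^2.\tag{13}$$

The auxiliary variable $\xi_1$ has density proportional to $\cos^{2J}(\pi\xi_1/2W)$ on $[-W,W]$.

## IV. Results

We write $\mathbb E_n$ for the expectation on the Fock state $|n\rangle$.

### A. Error of the counter

For every $n\le n_{\max}:=(L-1)^2/(16K)-1$, the counter satisfies

$$|\mathbb E_n\hat N-n|\le\frac1{KL},\qquad\mathbb E_n(\hat N-n)^2\le\frac{n+1}{K}+\frac{L}{5K^2}.\tag{14}$$

For any state supported on this range, however it is entangled with the rest of the system, the bias is at most $1/(KL)$ and

$$\boxed{\ \mathbb E(\hat N-\bar N)^2\le V+\frac{\bar N+1}{K}+\frac{L}{5K^2}.\ }\tag{15}$$

Appendix B gives the proof. The register needs $m=\frac12\log_2(Kn_{\max})+O(1)$ qubits, so the last term is only $O(\sqrt{n_{\max}}/K^{3/2})$. Beyond the range we have $|\hat N-n|\le3(n+1)$, and Eq. (5) bounds the probability of such levels.

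When $V\ge\bar N$, Eq. (15) is to leading order within a factor $1+1/K$ of the quantum Cramér-Rao bound. Table I compares it with the rescaled recovery.

**Table I.** Variance per shot for the static model at $t=\pi$, where $\bar N=V=4g^2$. The entries are bounds evaluated from Eqs. (3) and (15) with $n_{\rm w}=15$ and $\Theta=8\pi$. The counter acts on the bare state, and the tail beyond $n_{\max}$ does not affect the digits shown.

| $g$ | Quantum limit $V$ | Rescaled recovery | Counter | Register qubits |
|---|---|---|---|---|
| 3 | 36 | $\ge86$ | $\le39$ | 8 |
| 4 | 64 | $\ge273$ | $\le69$ | 8 |
| 5 | 100 | $\ge666$ | $\le107$ | 8 |
| 10 | 400 | $\ge10666$ | $\le426$ | 9 |

Each shot samples the occupation distribution, at $K=16$ with an error of about one quarter of the Poisson width. Counters on different modes commute with each other and with fermion measurements, so they also give joint statistics.

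The leading added variance is linear in $n$, so it is unchanged by the splitting in Eq. (4). Summing $r$ counters, each within its range, adds a variance of at most $(\bar N+r)/K+rL/(5K^2)$ and a bias of at most $r/(KL)$.

### B. Optimality

For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ with the following property. If $n_0\ge C_\varepsilon K$, then every readout of area $\Theta$, with any real output $\hat N$, satisfies

$$\max_{|n-n_0|\le\varepsilon n_0}\mathbb E_n(\hat N-n)^2\ge(1-\varepsilon)\,\frac{n_0}{K}.\tag{16}$$

Together with Eq. (14), this fixes the optimal single-shot squared error at $(1+o(1))\,4\pi^2n/\Theta^2$ as $n/K\to\infty$. More qubits, feedforward and composite pulses cannot improve the constant.

The proof, in Appendix C, uses the finite distance by which a readout can move the mode in phase space. Its last step is Bohman's inequality [19], the same extremal problem that underlies the $\pi$-corrected Heisenberg limit [20].

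### C. The ceiling for resolving individual levels

Two statements locate the occupation at which exact counting ends. Both hold for every $\ell>0$.

First, there is a readout that identifies every Fock level $n\le n_*$ in one shot, with failure probability at most $17e^{-\ell^2}$, using area

$$\Theta=4\sqrt{n_*+1}+8\ell.\tag{17}$$

It can be built from AJC pulses and qubit gates.

Second, take the Poisson distribution of mean $(\Theta/4+\ell)^2$ and condition it on even or on odd $n$. For every readout of area $\Theta$, the two resulting outcome distributions have total variation distance

$$d_{\rm TV}\le2e^{-2\ell^2}.\tag{18}$$

Distinguishing them with probability $3/4$ therefore takes at least $e^{2\ell^2}/4$ separately measured shots. At $\Theta=8\pi$ and mean 100, this exceeds $10^{11}$. Appendix D proves both statements.

A Poisson distribution has constant width in $\sqrt n$. At any fixed small failure probability, the ceiling is thus

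$$n_*=\Theta^2/16+O(\Theta).\tag{19}$$

For comparison, Ref. [12] proves that an exact parity map up to $n_*$ needs area $\pi(\sqrt{n_*}+\sqrt{n_*-1})$ in the Lamb-Dicke regime, when only the phase of one sideband is modulated. Equation (17) is asymptotically smaller by a factor $\pi/2$ and returns the whole number. The two results are consistent, because qubit gates between pulses mix the two-level subspaces on which that bound rests.

### D. Error of the single-probe readout

Let $x=\sqrt{n+1}$, with $n$ drawn from the occupation distribution, and let $d$ be the distance from $x+\xi_1$ to $I$. Under Eq. (11), every state satisfies

$$\mathrm{Var}\,\hat N_1\le(\nu+1)^2W^4e^{\pi\Gamma^2\Theta/W},\qquad|\mathbb E\hat N_1-\bar N|\le\mathbb E\left[4(\nu+1)Wd+2d^2\right].\tag{20}$$

Suppose that $\Pr(|x-x_0|>u)\le2e^{-u^2/\Delta^2}$ for all $u>0$ and an unknown $x_0\le x_{\max}$. Coherent states, including those of the static model, satisfy this with $\Delta=1$.

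Fix $\Delta$, $\Theta$ and $\Gamma$. A pilot of $O(\log(x_{\max}/\varepsilon))$ shots finds a suitable interval with probability at least $1-\varepsilon$. Given that interval, the mean of $M$ further shots has root-mean-square error

$$O\big(\sqrt{\bar N/M}\,\log M\big),\tag{21}$$

provided $x_0$ exceeds a constant multiple of $\log M$. Appendix E gives the derivation. The rescaled recovery has error at least $\bar N/\sqrt{n_{\rm w}M}$, so the improved scaling with $\bar N$ needs no additional qubits.

## V. Discussion

A limited pulse area imposes a ceiling on resolving Fock levels, given by Eq. (19). It imposes no ceiling on measuring the occupation to a fixed fraction of the Poisson width.

Reference [6] identifies two obstacles to going beyond the static model. One is compiling a flow whose operator basis does not close, and the other is inverting several running quantities. Our construction avoids both, since the evolution keeps the form of Eq. (1) and the recovery is a sum of counts. It does not solve the RGPEP equations for dynamical fermions or address ultraviolet renormalization.

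The gain has a cost. Table I and Eq. (21) assume that the device holds the bare state and that the sideband remains linear in $a$ there. Replicas relax this requirement but use $e^{2s}$ modes per boson, each with its own thermal background.

The analysis of the counter assumes ideal qubit gates and does not charge for their duration. Only the single-probe analysis includes decoherence. Both circuits need a separately calibrated drive, since a small relative drive error produces twice that relative error in $\bar N+1$. The construction behind Eq. (17) optimizes area alone, and we make no claim about its gate count.

Two questions remain open. One is the optimal error just above the ceiling, where $n/K$ is of order one. The other is how that optimum changes under a microscopic model of heating and gate noise.

## Appendix A: Replicas and their occupation

Apply a real orthogonal transformation to the replica index, with first new mode $a_k=r^{-1/2}\sum_ja_{kj}$. It preserves the vacuum and $\sum_ja_{kj}^\dagger a_{kj}$. It turns $\mathcal H_s$ into $H$ plus uncoupled modes, which stay empty. This proves the equality of statistics and gives $a_{kj}^l\psi=r^{-l/2}a_k^l\psi$ on the evolved state.

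The vectors $\psi_l=a_k^l\psi$ obey

$$i\dot\psi_l=(H+lE_k)\psi_l+lgQ_k\psi_{l-1},\qquad\psi_l(0)=0\quad(l\ge1).$$

They are well defined because the $j$th term of the Dyson series contains at most $j$ bosons and has norm at most $(ct)^j/\sqrt{j!}$ for some constant $c$. Duhamel's formula and induction give $\|\psi_l\|\le(|g|\|Q_k\|t)^l$.

The $l$th factorial moment of one replica is thus at most $\mu^l$, and its generating function is at most $e^{(z-1)\mu}$ for $z\ge1$. Markov's inequality, with $z=\sqrt{n/\mu}$ and $\ln z\ge1-1/z$, gives Eq. (5). For a Poisson distribution the same choice also bounds the lower tail, which gives $\Delta=1$ in Sec. IV D.

## Appendix B: Error of the counter

### 1. Outcome distribution

The probe's $Z$ anticommutes with $G$. On register state $|j\rangle$, step 2 therefore applies $e^{-i\Theta G/2}e^{ij\delta G}$.

The state $|0,n\rangle$ is an equal superposition of eigenvectors of $G$ with eigenvalues $\pm\sqrt{n+1}$. All these eigenvectors are orthogonal, so the outcome distribution depends only on the Fock populations. Given $n$,

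$$\hat\varphi=\pm\varphi+\xi\pmod{2\pi},\qquad\varphi=\delta\sqrt{n+1},$$

where $\xi$ has the even density $P$. The sign does not affect the distribution of $\hat\varphi^2$. The condition $n\le n_{\max}$ is $\varphi\le\pi/2$.

### 2. Moments of the phase error

The amplitudes obey $c_{j-1}+c_{j+1}=2c_j\cos\kappa$, with $c_{-1}=c_L=0$. This gives $\mathbb E\cos\xi=\cos\kappa$ and

$$(\cos\xi-\cos\kappa)^2P(\xi)=\frac{\sin^2\kappa}{\pi(L+1)}\cos^2\frac{(L+1)\xi}{2}.$$

Integrating,

$$\mathbb E(\cos\xi-\cos\kappa)^2=\frac{\sin^2\kappa}{L+1}\le\frac{\kappa^3}{\pi}.\tag{B1}$$

Let $u=2-2\cos\xi$. Since $\kappa\le\pi/9$, we have $\mathbb Eu\le\kappa^2$ and $\mathbb Eu^2\le\kappa^4+4\kappa^3/\pi\le1.63\kappa^3$.

The power series of $\xi^2=4\arcsin^2(\sqrt u/2)$ has nonnegative coefficients, begins with $u$, and equals $\pi^2$ at $u=4$. Hence $\xi^2\le u+(\pi^2-4)u^2/16$ and $\xi^2\le\pi^2u/4$. It follows that

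$$v\le\kappa^2(1+0.6\kappa),\qquad\mathbb E\xi^4\le10\kappa^3.$$

Using $\kappa/\delta=(1-2\kappa/\pi)/(2\sqrt K)$ and $1-2\kappa/\pi=(L-1)/(L+1)$, we obtain

$$\frac v{\delta^2}\le\frac1{4K},\qquad\frac{\mathbb E\xi^4+v^2}{\delta^4}\le\frac{10(L-1)/\pi+1}{16K^2}\le\frac L{5K^2}.\tag{B2}$$

### 3. Phase wrapping

Split $\hat\varphi^2-\varphi^2$ into its even and odd parts in $\xi$. For $\xi\ge0$ these are

$$D_{\rm e}=\xi^2-w,\qquad D_{\rm o}=2\varphi\xi-w,\qquad w=2\pi(\varphi+|\xi|-\pi)_+.$$

When $w>0$, we have $w\le2\pi\xi-\pi^2\le\xi^2$ and $D_{\rm o}=2(\pi-\varphi)(\pi-\xi)\ge0$. Thus $0\le D_{\rm e}\le\xi^2$ and $|D_{\rm o}|\le2\varphi|\xi|$ everywhere. The cross term averages to zero, so

$$\delta^4\,\mathbb E_n(\hat N-n)^2=\mathbb ED_{\rm o}^2+\mathbb E(D_{\rm e}-v)^2\le4\varphi^2v+\mathbb E\xi^4+v^2.$$

With Eq. (B2), this proves the second bound in Eq. (14).

The bias is $b_n=-\mathbb Ew/\delta^2$. The term $w$ vanishes unless $\tau=|\xi|-\pi/2$ is positive. In that case $w\le2\pi\tau$ and

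$$(\cos\kappa-\cos\xi)^2=(\cos\kappa+\sin\tau)^2\ge4\cos\kappa\sin\tau\ge\frac{8\tau\cos\kappa}{\pi}.$$

Equation (B1) then gives $|b_n|\le\pi\kappa^3/(4\delta^2\cos\kappa)\le1/(KL)$.

### 4. General states

Averaging over the Fock populations,

$$\mathbb E(\hat N-\bar N)^2=V+2\,\mathrm{Cov}(n,b_n)+\mathbb E(\hat N-n)^2.$$

The bias $b_n$ is nonincreasing in $n$, so the covariance is nonpositive. This proves Eq. (15). The bound beyond the range follows from $-1/(4K)\le\hat N+1\le4(n_{\max}+1)$.

## Appendix C: Optimality of the counter

### 1. A phase-space bound for every readout

Let $f$ be a complex function of the measurement record with $|f|\le1$. Define $F_n=\mathbb E_nf$ and $\bar F=\sum_nF_n|n\rangle\langle n|$.

Write $a=q+ip$ with $q$ and $p$ Hermitian. Let $\psi_\pm$ be pure Gaussian states in which $p$ has variance $\sigma^2$ and mean $\pm p_0$, where $p_0\ge\Theta/4$. We show that

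$$|\langle\psi_+|\bar F|\psi_-\rangle|\le\exp\left[-\frac{(p_0-\Theta/4)^2}{2\sigma^2}\right].\tag{C1}$$

Fix the random choices of the readout. Refine its record so that each outcome $z$ has one Kraus operator $A_z$, and set $F=\sum_zf(z)A_z^\dagger A_z$. Then $\|F\|\le1$. The operator $\bar F$ is an average of such operators over the random choices and an initial rotation, which costs no area. It therefore suffices to bound $F$.

For real $y$, commute the displacement $D(y)=e^{-2iyp}$ from the input of $A_z$ to its output. Other displacements contribute only a phase, and rotations change its direction. A pulse $e^{-ih}$ of area $\theta$ becomes $e^{-i(h+yh')}$, where $h'$ is a Hermitian qubit operator with $\|h'\|\le\theta/2$. Call the modified product $A_z(y)$. Then $D(y)^\dagger FD(y)$ equals

$$F(y)=\sum_zf(z)A_z(y^*)^\dagger A_z(y).$$

By the Dyson expansion in $h'$, each modified pulse is entire in $y$, with norm at most $e^{\theta|\mathrm{Im}\,y|/2}$. Thus $F(y)$ is entire and bounded by a constant times $e^{\Theta|\mathrm{Im}\,y|}$. Its norm is at most 1 on the real axis, so the Phragmén-Lindelöf principle gives $\|F(y)\|\le e^{\Theta|\mathrm{Im}\,y|}$.

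The identity

$$\langle\psi_+|F|\psi_-\rangle=\langle e^{2iy^*p}\psi_+|F(y)|e^{2iyp}\psi_-\rangle$$

holds for real $y$. It extends analytically to all $y$ because the states are Gaussian. At $y=-i\lambda/2$ with $\lambda\ge0$, its modulus is at most

$$e^{\Theta\lambda/2}\,\|e^{-\lambda p}\psi_+\|\,\|e^{\lambda p}\psi_-\|=e^{\Theta\lambda/2-2\lambda p_0+2\lambda^2\sigma^2}.$$

Choosing $\lambda=(p_0-\Theta/4)/(2\sigma^2)$ proves Eq. (C1).

### 2. The sharp constant

Bohman's inequality [19] states that $\mathbb EY^2\ge\pi^2$ whenever the characteristic function of $Y$ vanishes outside $[-1,1]$. Indeed, the density of such a variable is $|h|^2$ with $\hat h$ supported on $[-\frac12,\frac12]$ [21], and Wirtinger's inequality gives $\|\hat h'\|^2\ge\pi^2\|\hat h\|^2$.

Suppose that Eq. (16) fails for some $\varepsilon$ along a sequence of readouts with $n_0/K\to\infty$. Set $\alpha=\sqrt{n_0}$ and $t_0=\Theta/(2\alpha)$, so that $t_0\to0$. Let $\psi$ be the displaced squeezed state with

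$$\langle a\rangle=\alpha,\qquad\mathrm{Var}\,p=t_0/8,\qquad\mathrm{Var}\,q=1/(2t_0).$$

We have $N-n_0=2\alpha(q-\alpha)+(a-\alpha)^\dagger(a-\alpha)$ and $1/t_0\le\alpha/\pi$. Hence

$$\|(N-n_0)\psi\|=O\big(\alpha t_0^{-1/2}+t_0^{-1}\big)=o(n_0).$$

Draw $n$ with probability $|\langle n|\psi\rangle|^2$. By Chebyshev's inequality, the event $|n-n_0|\le\varepsilon n_0$ has probability tending to 1.

Run the readout on $|n\rangle$ and set $Y=t_0(\hat N-n)$. For fixed $\tau>1$, take $f=e^{i\tau t_0\hat N}$ and $\psi_\pm=e^{\pm i\tau t_0N/2}\psi$. Then

$$\mathbb Ee^{i\tau Y}=\langle\psi_+|\bar F|\psi_-\rangle.$$

These two states have

$$p_0=\alpha\sin(\tau t_0/2)=(\tau-o(1))\,\Theta/4,\qquad\sigma^2\le t_0(1+\tau^2)/8.$$

Since $\Theta\ge2\pi$, Eq. (C1) shows that $\mathbb Ee^{i\tau Y}\to0$. Complex conjugation covers $\tau<-1$.

Now condition on $|n-n_0|\le\varepsilon n_0$, which changes the characteristic function by $o(1)$. By assumption,

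$$\mathbb EY^2\le t_0^2(1-\varepsilon)n_0/K=(1-\varepsilon)\pi^2.$$

The conditioned laws are therefore tight, and a subsequence converges weakly. Its limit has second moment at most $(1-\varepsilon)\pi^2$ and a characteristic function vanishing outside $[-1,1]$. This contradicts Bohman's inequality.

## Appendix D: The resolution ceiling

### 1. Indistinguishability above the ceiling

Let $\alpha=\Theta/4+\ell$. Apply Eq. (C1) to the coherent states $\psi_\pm=|\pm i\alpha\rangle$, for which $\sigma^2=1/4$. This gives $|S|\le e^{-2\ell^2}$, where

$$S=\sum_n(-1)^ne^{-\alpha^2}\frac{\alpha^{2n}}{n!}F_n.$$

Let $f_\pm$ be the means of $f$ on the even and odd distributions. Then

$$2S=(1+e^{-2\alpha^2})f_+-(1-e^{-2\alpha^2})f_-,$$

so $|f_+-f_-|\le4e^{-2\ell^2}$. Maximizing over $|f|\le1$ proves Eq. (18).

### 2. Counting below the ceiling

We transfer the mode into the qubits, using a coherent Arthurs-Kelly measurement [22] followed by a displacement to the origin. A different transfer by conditional displacements is given in Ref. [23].

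Begin with a continuous register whose wave function is $\pi^{-1/2}e^{-|\lambda|^2/2}$, with $\lambda\in\mathbb C$. Apply the controlled displacement $D(\lambda)$, and then the unitary Fourier transform with kernel $\pi^{-1}e^{\lambda^*\zeta-\lambda\zeta^*}$. The coherent-state identity

$$|\zeta\rangle\langle\zeta|=\int\frac{d^2\lambda}{\pi}\,e^{-|\lambda|^2/2+\lambda^*\zeta-\lambda\zeta^*}D(\lambda)$$

shows that input $|n\rangle$ produces the amplitude $\pi^{-1/2}\langle\zeta|n\rangle\,|\zeta\rangle$ at register value $\zeta$. A controlled $D(-\zeta)$ then empties the mode. The remaining register states $\pi^{-1/2}\langle\zeta|n\rangle$ are orthonormal and identify $n$.

Now omit the first displacement when $|\lambda|>\ell$, and the second when $|\zeta|>\sqrt{n_*+1}+\ell$. The two pulse areas sum to Eq. (17).

In the ideal circuit, the first omitted region has probability $e^{-\ell^2}$. The variable $|\zeta|$ is distributed as the length of a vector of $2n+2$ independent centered Gaussians of variance $1/2$. Gaussian concentration bounds the probability of the second region by $e^{-\ell^2}$. Each omission thus changes the state by at most $2e^{-\ell^2/2}$ in norm, and the failure probability is at most $16e^{-\ell^2}$.

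Finally, approximate both controls by functions taking finitely many values in the same discs. Strong continuity of $D$ and dominated convergence make the additional error arbitrarily small for all $n\le n_*$. The register then stays in a finite-dimensional subspace and can be encoded in qubits.

### 3. Compilation into AJC pulses

For $\sigma_\phi=e^{i\phi}\sigma_++e^{-i\phi}\sigma_-$,

$$G+\sigma_\phi G\sigma_\phi=\sigma_\phi\left(e^{-i\phi}a^\dagger+e^{i\phi}a\right).$$

By the Trotter formula, short AJC pulses of total area $\theta$, alternated with $\sigma_\phi$ gates, converge strongly to $D(-ie^{-i\phi}\theta/4)$ when the probe has $\sigma_\phi=1$. The register selects $\phi$ through qubit gates.

Any displacement of length at most $R$ is a product of two displacements of length $R/2$, up to a phase removable on the register. Area $4R$ therefore suffices, as counted above. The discretization and Trotter errors can be made small enough that the failure probability is at most $17e^{-\ell^2}$.

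## Appendix E: Error of the single-probe readout

### 1. Bias and variance

Let $T(y)$ fold the real line onto $I$ by repeated reflection. Integration by parts gives $T(y)^2=\sum_{j\ge0}t_j\cos\theta_jy$, where

$$t_0=W^2\left(\nu^2+\nu+\tfrac13\right),\qquad t_j=\frac{4(-1)^{j\nu}}{\theta_j^2}\left[(\nu+1)(-1)^j-\nu\right].$$

Summing odd and even terms separately gives $\sum_{j\ge1}|t_j|=(\nu+\frac23)W^2$.

The binomial expansion of $\cos^{2J}$ shows that $\mathbb E\cos\theta_j\xi_1$ equals $\chi_j$ for $j\le J$ and vanishes for $j>J$. Equations (11) to (13) then give

$$\mathbb E\hat N_1-\bar N=\mathbb E\left[T(y)^2-y^2\right],\qquad y=x+\xi_1.$$

The map $T$ is 1-Lipschitz and fixes $I$. Thus $|T(y)-y|\le2d$ and $|T(y)+y|\le2(\nu+1)W+d$, which proves the bias bound.

For the variance,

$$\chi_j=\prod_{i=1}^j\left(1-\frac{2i-1}{J+i}\right)\le e^{-j^2/2J}.$$

Maximizing over $j$ gives $\chi_je^{\Gamma\theta_j}\le e^{\pi\Gamma^2\Theta/2W}$. Since $\mathrm{Var}\,\hat N_1\le\Lambda^2$, Eq. (20) follows.

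### 2. Locating the distribution

Set $\theta_*=\min(\Theta,1/(2\Delta))$, so that $|x-x_0|\le1/\theta_*$ with probability at least $0.96$. Draw $\theta$ uniformly from $[0,\theta_*]$. For each $y\ge0$, the bounded statistic $2ze^{\Gamma\theta}\cos\theta y$ has mean

$$\mathbb E\left[\operatorname{sinc}\theta_*(x-y)+\operatorname{sinc}\theta_*(x+y)\right],\qquad\operatorname{sinc}u=\frac{\sin u}{u}.$$

Evaluate it on a grid of spacing $0.2/\theta_*$ covering $[0,x_{\max}]$. At the grid point nearest $x_0$ the mean exceeds $0.5$, because $\operatorname{sinc}1.1>0.81$ and $\operatorname{sinc}u>-0.22$ for all $u$. When $|y-x_0|\ge11/\theta_*$, the mean is below $0.3$.

Hoeffding's inequality and a union bound show that $O(\log(x_{\max}/\varepsilon))$ shots place the empirical maximizer $\tilde x$ within $11/\theta_*$ of $x_0$, with probability at least $1-\varepsilon$.

### 3. Choosing the interval

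For $h\le\tilde x$, choose $\nu=\lfloor(\tilde x-h)/2h\rfloor$ and $W=(\tilde x+h)/(\nu+1)$. Then $I\supseteq[\tilde x-h,\tilde x+h]$ and $2h\le W\le4h$. Moreover,

$$d\le(|x-\tilde x|-h/2)_++(|\xi_1|-h/2)_+.$$

The inequality $\cos(u+u')\le\cos u\cos u'$, valid for $u,u'\ge0$ with $u+u'\le\pi/2$, gives $\Pr(|\xi_1|>h/2)\le\cos^{2J}(\pi/16)$. Since $J\ge2\Theta h/\pi-1$, this bound and the assumed tail of $x$ make $\mathbb Ed$ and $\mathbb Ed^2$ of order $e^{-ch}$ for some $c>0$.

By Eq. (20), the mean of $M$ shots has bias $O(x_0e^{-ch})$ and standard deviation $O(x_0h/\sqrt M)$. Taking $h$ proportional to $\log M$ and using $x_0=\sqrt{\bar N+1}+O(\Delta)$ proves Eq. (21).
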